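\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\bR{\mathbb{R}}
\newcommand\bA{\mathbb{A}}
\newcommand\cA{\mathcal{A}}
\newcommand\cE{\mathcal{E}}
\newcommand\cM{\mathcal{M}}
\newcommand\cR{\mathcal{R}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Power-law fluids with VMO viscosity]
{Nonstationary power-law fluids with VMO viscosity in spaces with mixed norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Interior gradient estimates are proved for weak solutions of the nonstationary $p$-Stokes system, $p>2d/(d+2)$, with no assumption on the pressure. Higher integrability follows from growth and coercivity alone. If the viscosity coefficient is measurable in $t$ and VMO in $x$, then $L_s(L_q)$-estimates hold for all $s,q\in(p,\infty)$ in the plane, and under the additional restriction $q<3\min(p,2p-2)$ in three dimensions.
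\end{abstract}

\maketitle

\section{Introduction}

This article carries the higher integrability theorem of Kinnunen and Lewis and the Calder\'on--Zygmund estimates of Acerbi and Mingione from the parabolic $p$-Laplace system over to incompressible fluids.

The model system is
\begin{equation}\label{model}
u_t-\Div\big(a(t,x)|Du|^{p-2}Du\big)+\nabla\pi=\Div\Gamma,\qquad \Div u=0,
\end{equation}
where $x\in\bR^d$, $d\ge2$, and $Du$ is the symmetric part of the gradient $u_x$. The question is whether $u_x$ is locally as integrable as $|\Gamma|^{1/(p-1)}$.

For the $p$-Laplace system, which has the full gradient and no pressure, a small gain of integrability is due to \cite{KL}, and the full range of exponents to \cite{AM}. Boundary, weighted, and $L_\infty(L_q)$ versions are in \cite{Bo}, \cite{ByR}, and \cite{Sc}; see \cite{ABDM} for recent developments. For fluids, the question has been answered in two cases. In the stationary case, Diening and Kaplick\'y \cite{DK} reached the exponent $pd/(d-2)$, and every finite exponent if $d=2$ (see also \cite{DKS}, \cite{MT}). In the linear case $p=2$, mixed-norm estimates with coefficients VMO in $x$ were obtained in \cite{DP} and \cite{DKw}.

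For nonstationary flows with $p\ne2$, the regularity results known to us, such as \cite{KMS}, \cite{FS}, and \cite{BR}, concern boundary-value or periodic problems with more regular forces and do not allow rough coefficients. Burczak and Kaplick\'y \cite{BK} proved interior estimates for a nondegenerate system without pressure, and named the pressure as the main additional difficulty in passing to the $p$-Stokes system. As far as we know, the analogs of \cite{KL} and \cite{AM} for \eqref{model} have been open even when $d=2$ and $a\equiv1$. There are two obstacles. The pressure acts instantly at all distances, which conflicts with the use of intrinsic cylinders. Also, the gradient bound for the homogeneous system, on which \cite{AM} rests, is not available.

Our setting of mixed norms and coefficients VMO in $x$ follows Krylov \cite{Kr}, and parts of our argument resemble his. Rather than solving boundary-value problems in cylinders, he splits the right-hand side, solves in the whole space, and shows that the ``harmonic'' remainder has better summability. His coefficients are frozen in $x$ only, his cylinders have a large ratio $\nu$ of radii, and his mixed norms come from maximal functions in $t$. We apply a similar splitting to the equation for the pressure, which is linear in the stress. The part of the pressure obtained by solving in the whole space is included in the stopping rule and then absorbed. Letting $\nu\to\infty$ leads to solutions of the homogeneous system in all of $\bR^{d+1}$. For these we repeat the splitting on every dyadic scale, and this gives estimates that are false for local solutions.

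Several other ideas are borrowed. The stopping argument comes from \cite{KL} and \cite{AM}, and comparison through level sets from \cite{CP}. Moving the harmonic pressure into the velocity is due to Wolf \cite{Wo}. Expansions of the pressure into near and far parts are familiar from the Navier--Stokes equations \cite{LR}. Treating $u_t$ as the force in a stationary problem goes back at least to \cite{NS}. Weights in $t$ are turned into mixed norms by Rubio de Francia's extrapolation, as in \cite{DoK}.

If $d=2$, or if $d=3,4$ and $p\ge2$, we obtain the whole open range of spatial exponents found in \cite{DK} for stationary flows. If $d\ge3$ and $p<2$, our range is shorter. We do not claim that the range is sharp for $d\ge3$, and we do not treat estimates near a boundary.

The results are stated in Section \ref{main}. Sections \ref{pf1} and \ref{pf2} derive them from Lemmas \ref{key1} and \ref{key2}, whose proofs are postponed to Sections \ref{pk1} and \ref{pk2}. Solutions in the whole space are studied in Section \ref{entire}.

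Here is our notation. Throughout,
$$
\frac{2d}{d+2}<p<\infty,\qquad p'=\frac p{p-1},\qquad A(P)=|P|^{p-2}P,
$$
and $d/(d-2)=\infty$ if $d=2$. For $z=(t,x)$ we put
$$
Q^\lambda_r(z)=(t-\lambda^{2-p}r^2,t+\lambda^{2-p}r^2)\times B_r(x),\qquad Q_r=(-r^2,r^2)\times B_r,
$$
where $B_r(x)$ is the open ball and $B_r=B_r(0)$. The average of $g$ over a set $C$ is $(g)_C$, the identity matrix is $I$, and $L_{s,q}$ means $L_s$ in $t$ with values in $L_q$ in $x$. The operator $\cR=\Delta^{-1}\Div\Div$ acts in $x$ on matrix fields. It is bounded on $L_r(\bR^d)$ for $1<r<\infty$, and away from the origin its kernel is smooth and homogeneous of degree $-d$. We denote by $M$ the maximal operator on $\bR$, and by $\cM$ the uncentered maximal operator over all products of an interval and a ball. The latter is dominated by the composition of the maximal operators in $t$ and in $x$. The Muckenhoupt classes on $\bR$ are denoted by $\bA_r$. Constants $N$ may change from line to line.

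\section{Main results}\label{main}

Let $Q$ be a bounded cylinder. We call $(u,S)$ a \emph{weak solution} in $Q$ if $u\in L_{\infty,2}(Q)$, $u_x\in L_p(Q)$, $\Div u=0$, the matrix field $S\in L_{p'}(Q)$ is symmetric, and
$$
\int_Q(u\cdot\phi_t-S:\phi_x)\,dxdt=0
$$
for all $\phi\in C_0^\infty(Q)$ with $\Div\phi=0$. In \eqref{model}, with symmetric $\Gamma$, one has $S=aA(Du)+\Gamma$.

Fix $K\ge1$. Given a weak solution in $Q_2$ and a function $F\ge0$, set
$$
E=1+\|u\|_{L_{\infty,2}(Q_2)}+\|Du\|_{L_p(Q_2)}+\|F\|_{L_p(Q_2)}.
$$
The exponent $\kappa$ below depends only on $d$ and $p$.

\begin{theorem}\label{th1}
There is $\theta=\theta(d,p,K)>0$ with the following property. Let $(u,S)$ be a weak solution in $Q_2$ such that
\begin{equation}\label{growth}
|S|\le K|Du|^{p-1}+F^{p-1},\qquad S:Du\ge K^{-1}|Du|^p-F^p,
\end{equation}
where $F\in L_q(Q_2)$ and $p<q\le p+\theta$. Then for $\rho\in[1,2)$
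$$
\|u_x\|_{L_q(Q_\rho)}\le N(d,p,K,\rho)\big(\|F\|_{L_q(Q_2)}+E^\kappa\big).
$$
\end{theorem}

From now on $a$ denotes a measurable function on $\bR^{d+1}$ with values in $[K^{-1},K]$, and
$$
a^\#_R=\esssup_t\sup_{x,\ r\le R}\big(|a(t,\cdot)-(a(t,\cdot))_{B_r(x)}|\big)_{B_r(x)}.
$$
This vanishes if $a$ depends only on $t$. Unlike \cite{Kr}, we take the supremum in $t$ and not an average, because cylinders of all proportions will occur. Put
$$
q_*=\frac d{d-2}\min(p,2p-2).
$$
Then $q_*>p$. In Theorem \ref{th2} and the statements leading to it we assume
\begin{equation}\label{dim}
(d-4)p<2(d-2),
\end{equation}
which is automatic if $d\le4$ or $p\le2$.

\begin{theorem}\label{th2}
Let $p<q<q_*$ and $p<s<\infty$. There is $\gamma=\gamma(d,p,K,q,s)\in(0,1)$ with the following property. Let $(u,S)$ be a weak solution in $Q_2$, let $F\in L_{s,q}(Q_2)$ and $R_0\in(0,1]$, and suppose that
\begin{equation}\label{struct}
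|S-aA(Du)|\le\gamma|Du|^{p-1}+F^{p-1},\qquad a^\#_{R_0}\le\gamma.
\end{equation}
Then for $\rho\in[1,2)$
$$
\|u_x\|_{L_{s,q}(Q_\rho)}\le N(d,p,K,q,s,R_0,\rho)\big(\|F\|_{L_{s,q}(Q_2)}+E^\kappa\big).
$$
\end{theorem}

In the whole space the term $E^\kappa$ disappears.

\begin{corollary}\label{cor1}
Let $q,s,\gamma$ be as in Theorem \ref{th2}. Let $(u,S)$ be a weak solution in every $Q_R$, and let \eqref{struct} hold in $\bR^{d+1}$ for every $R_0>0$. If $u\in L_{\infty,2}(\bR^{d+1})$ and $Du,F\in L_p(\bR^{d+1})$, then
$$
\|u_x\|_{L_{s,q}(\bR^{d+1})}\le N(d,p,K,q,s)\|F\|_{L_{s,q}(\bR^{d+1})}.
$$
\end{corollary}

This applies to the finite energy solution of the Cauchy problem for \eqref{model} with $\Gamma\in L_{p'}$ and zero initial data, extended by zero to $t<0$. The next statement allows convection.

\begin{corollary}\label{cor2}
Let $p>(3d+2)/(d+2)$, and let
$$
u_t+\Div(u\otimes u)-\Div S+\nabla\pi=0
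$$
in the sense that $(u,S-u\otimes u)$ is a weak solution in $Q_2$. Let $S$ and $F$ satisfy the conditions of Theorem \ref{th2}, or those of Theorem \ref{th1} with $s=q\le p+\theta(d,p,2K)$. Then $u_x\in L_{s,q}(Q_\rho)$ for all $\rho<2$.
\end{corollary}

\begin{remark}
The first inequality in \eqref{struct} restricts $S$ only where $|Du|$ is large. After adding a constant to $F$, it covers the Carreau law $a(1+|Du|^2)^{(p-2)/2}Du$ and the Herschel--Bulkley law.
\end{remark}

\begin{remark}\label{serrin}
If $P$ is a constant symmetric matrix with zero trace, then $u=b(t)Px$ solves \eqref{model} with $a=1$ and $\Gamma=0$ for every bounded measurable $b$. This is a version of Serrin's example. It shows that local solutions gain neither differentiability nor integrability in $t$, which is why a norm of $u$ enters $E$.
\end{remark}

\section{Proof of Theorem \ref{th1}}\label{pf1}

We call $(v,S,\pi)$ a \emph{flow} in $Q$ if $v,v_x\in L_p(Q)$, $S,\pi\in L_{p'}(Q)$, $S$ is symmetric, and
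$$
v_t=\Div(S-\pi I),\qquad\Div v=0
$$
in the sense of distributions. The following lemma is proved in Section \ref{pk1}.

\begin{lemma}\label{key1}
For every $\varepsilon>0$ there is $\nu=\nu(d,p,K,\varepsilon)\ge2$ with the following property. If a flow in $Q_2$ satisfies \eqref{growth} with $v,G$ in place of $u,F$, and
$$
(|Dv|^p+|\pi|^{p'}+\nu G^p)_{Q_2}\le1,\qquad(|Dv|)_{Q_2}\le1/\nu,
$$
then $(|Dv|^p)_{Q_1}\le\varepsilon$.
\end{lemma}

The constructions preceding the proof of the theorem will be used again in Section \ref{pf2}. In them, $(u,S)$ is a weak solution in $Q_2$ satisfying the first inequality in \eqref{growth}. We fix $1\le r_1<r_2<2$ and put
$$
\delta=(r_2-r_1)/2,\qquad Q'=Q_{r_1+\delta},\qquad\pi=\cR(S1_{Q_{r_2}}).
$$

\begin{lemma}\label{split}
There is a vector field $h$ such that $(u-h,S,\pi)$ is a flow in $Q'$ and
$|h|+|h_x|\le N(d,p,K)\delta^{-d-2}E^p$ in $Q'$.
\end{lemma}

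\begin{proof}
Fix a Lebesgue point $t_0\in(-1,1)$ of the $L_2(B_2)$-valued function $u$. For every Lebesgue point $t\in(-r_2^2,r_2^2)$, define a distribution in $B_{r_2}$ by
$$
h(t)=u(t)-u(t_0)-\Div\int_{t_0}^t(S-\pi I)\,d\tau.
$$
It annihilates divergence-free test fields, so its curl vanishes. Its divergence vanishes because $\Delta\pi=\Div\Div S$ in $B_{r_2}$. Hence $h(t)$ is harmonic, and in $B_{r_1+\delta}$ it equals its convolution with a radial mollifier of radius $\delta$. This gives
$$
|h|+|h_x|\le N\delta^{-d-2}\big(\|u\|_{L_{\infty,2}(Q_2)}+\|S-\pi I\|_{L_{p'}(Q_{r_2})}\big).
$$
The last norm is at most $NE^{p-1}$. The equation for $u-h$ holds by the definition of $h$.
\end{proof}

Take constants $N_0\ge1$, $\nu\ge2$, $R_0\in(0,1]$, and set
$$
v=u-h,\qquad G=N_0(F+|h_x|),\qquad U=(|Dv|^p+|\pi|^{p'}+\nu G^p)1_{Q'}.
$$

\begin{lemma}\label{stop}
There is $\lambda_0=N(E/\delta)^\kappa$, with $N=N(d,p,K,N_0,\nu,R_0)$, such that $|h_x|\le\lambda_0$ in $Q'$, $\int U\le\lambda_0^p$, and the following holds. For each $\lambda\ge\lambda_0$ there are at most countably many $z_i\in Q_{r_1}$ and $\rho_i\in(0,R_0/\nu]$ for which

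(a) the cylinders $C_i=Q^\lambda_{\rho_i/5}(z_i)$ are disjoint and $(U)_{C_i}=\lambda^p$;

(b) the cylinders $\hat C_i=Q^\lambda_{\rho_i}(z_i)$ cover almost all of $Q_{r_1}\cap\{U>\lambda^p\}$;

(c) $Q^\lambda_{\nu\rho_i}(z_i)\subset Q'$, and $(U)_{Q^\lambda_r(z_i)}\le\lambda^p$ for $r\ge\rho_i$.
\end{lemma}

\begin{proof}
By Lemma \ref{split}, $\int U\le N\delta^{-p(d+2)}E^{p^2}$. Let $\lambda\ge1$ and
$$
l=\delta R_0\min(1,\lambda^{(p-2)/2}),\qquad\alpha=\min\big(2,\,p(d+2)/2-d\big)>0.
$$
For $z\in Q_{r_1}$ we have $Q^\lambda_l(z)\subset Q'$, and
$$
(U)_{Q^\lambda_r(z)}\le N\delta^{-d-2}\lambda^{p-\alpha}\int U\qquad\text{if }r\ge l/(5\nu).
$$
Choose $\lambda_0\ge1$ of the stated form so that the first two assertions hold and the last expression is less than $\lambda^p$ for $\lambda\ge\lambda_0$.

By Lebesgue's theorem and continuity in $r$, for almost every $z\in Q_{r_1}$ with $U(z)>\lambda^p$ there is a largest $r=r(z)$ with $(U)_{Q^\lambda_r(z)}=\lambda^p$. It satisfies $r(z)<l/(5\nu)$. For fixed $\lambda$ our cylinders are the balls of a metric. Vitali's lemma therefore provides the $z_i$, and we put $\rho_i=5r(z_i)$.
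\end{proof}

Given $(t_0,x_0)$ and $\lambda,r>0$, consider the functions
\begin{equation}\label{scale}
(\lambda r)^{-1}v,\quad\lambda^{1-p}S,\quad\lambda^{1-p}\pi,\quad\lambda^{-1}G,\quad a,
\end{equation}
evaluated at $(t_0+\lambda^{2-p}r^2t,\,x_0+rx)$. This change preserves the equation, the conditions \eqref{growth}, and the first inequality in \eqref{struct}. With $(t_0,x_0)=z_i$ and $r=\rho_i$ it produces a flow in $Q_\nu$ for which, in the new variables,
\begin{equation}\label{norm}
(|Dv|^p+|\pi|^{p'}+\nu G^p)_{Q_R}\le1,\qquad1\le R\le\nu.
\end{equation}

To keep all integrals finite, we use the functions
$$
\Phi(\tau)=\min(\tau^q,k^{q-m}\tau^m),\qquad p\le m\le q,\quad k\ge1.
$$
They are increasing, and $\Phi(L\tau)\le L^q\Phi(\tau)$ for $L\ge1$. If a sublinear operator $T$ is bounded on $L_{m/b}(\mu)$ and on $L_{q/b}(\mu)$, then
\begin{equation}\label{modular}
\int\Phi(|Tg|^{1/b})\,d\mu\le N\int\Phi(|g|^{1/b})\,d\mu,
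\end{equation}
with $N$ independent of $k$. To see this, apply the $L_{q/b}$ bound to $g1_{|g|\le k^b}$ and the $L_{m/b}$ bound to the rest of $g$.

For a weight $w=w(t)$, put $d\mu=w\,dxdt$ and
$$
J(r)=\int_{Q_r}\Phi(|Du|)\,d\mu,\qquad Z=\int_{Q_2}(F+\lambda_0)^q\,d\mu.
$$
In $Q'$ we have
$U^{1/p}\le|Du|+|\pi|^{1/(p-1)}+2\nu N_0(F+\lambda_0)$.
Using \eqref{modular} on each time slice, with $T=\cR$ and $b=p-1$, we find
\begin{equation}\label{UJ}
\int\Phi(U^{1/p})\,d\mu\le N_1J(r_2)+N_2Z.
\end{equation}
It is essential that $N_1$ does not depend on $\nu$ or $N_0$.

Both theorems will be reduced to the inequality
\begin{equation}\label{half}
J(r_1)\le\tfrac12J(r_2)+NZ\qquad(1\le r_1<r_2<2),
\end{equation}
with $N$ independent of $k,r_1,r_2$. Suppose that it holds and that $J(r)<\infty$ for $r<2$. Since $\lambda_0$ is a constant times $E^\kappa(r_2-r_1)^{-\kappa}$, we can iterate \eqref{half} along radii increasing from $\rho$ to $1+\rho/2$ whose gaps form a geometric sequence with ratio close to one (see \cite[Lemma 6.1]{Gi}). Letting $k\to\infty$ afterwards gives
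\begin{equation}\label{goal}
\int_{Q_\rho}|Du|^qw\,dxdt\le N\int_{Q_2}(F+E^\kappa)^qw\,dxdt.
\end{equation}
One passes from $Du$ to $u_x$ by Korn's inequality
\begin{equation}\label{korn}
\|u_x(t)\|_{L_q(B_\rho)}\le N\big(\|Du(t)\|_{L_q(B_\rho)}+\|u(t)\|_{L_1(B_\rho)}\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th1}]
Take $w=1$, $m=p$, $R_0=1$, and suppose that $\vartheta:=q-p\le1$. The constants above can be chosen independent of such $q$. By Young's inequality, \eqref{growth} holds in $Q'$ with $v,G,2^pK$ in place of $u,F,K$, for some $N_0=N_0(p,K)$. Let $\varepsilon\in(0,1)$, and take $\nu=\nu(d,p,2^pK,\varepsilon)$ from Lemma \ref{key1}.

Fix $\lambda\ge\lambda_0$ and put $g=\nu\cM(U^{1/p})$. If the average of $|Dv|$ over $Q^\lambda_{2\rho_i}(z_i)$ is at most $\lambda/\nu$, then \eqref{norm} and Lemma \ref{key1} give $(|Dv|^p)_{\hat C_i}\le\varepsilon\lambda^p$. Otherwise $C_i\subset\{g>\lambda\}$, and we still have $(|Dv|^p)_{\hat C_i}\le\lambda^p$. Moreover, by (a),
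$$
\lambda^p|C_i|\le2\int_{C_i\cap\{2U>\lambda^p\}}U.
$$
Summing over $i$, we obtain
$$
\int_{Q_{r_1}\cap\{|Dv|>\lambda\}}|Dv|^p\le N\varepsilon\int_{\{2U>\lambda^p\}}U+N\lambda^p|\{g>\lambda\}|.
$$
For $\lambda<\lambda_0$ the left-hand side is at most $\lambda_0^p$. Multiply by $\vartheta\lambda^{\vartheta-1}$ and integrate over $(0,k)$. Since $\min(g,k)^q\le\Phi(g)$, inequality \eqref{modular} with $T=\cM$ and $b=1$ yields
$$
\int_{Q_{r_1}}\Phi(|Dv|)\le\lambda_0^q+N(\varepsilon+\vartheta\nu^{p+1})\int\Phi(U^{1/p}).
$$
By \eqref{UJ} and the bound $|Du|\le|Dv|+\lambda_0$,
$$
J(r_1)\le N_3(d,p,K)(\varepsilon+\vartheta\nu^{p+1})J(r_2)+NZ.
$$
Choose $\varepsilon$ with $N_3\varepsilon\le1/4$. This fixes $\nu$. Then choose $\theta\le1$ with $N_3\theta\nu^{p+1}\le1/4$. For $\vartheta\le\theta$ we get \eqref{half}. Also $J$ is finite, because $\Phi(\tau)\le k^\vartheta\tau^p$. Now \eqref{goal} and \eqref{korn} give the result.
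\end{proof}

\section{Proof of Theorem \ref{th2}}\label{pf2}

The role of Lemma \ref{key1} is now played by an estimate of level sets on time slices. It is proved in Section \ref{pk2}.

\begin{lemma}\label{key2}
Let $p<q_1<q_*$ and $1\le n<\infty$. There is $N=N(d,p,K,q_1,n)$ such that for every $L\ge1$ one can find $\nu=\nu(d,p,K,q_1,n,L)\ge2$ with the following property. If a flow in $Q_\nu$ satisfies \eqref{norm} and
\begin{equation}\label{structv}
|S-aA(Dv)|\le\nu^{-1}|Dv|^{p-1}+G^{p-1},\qquad a^\#_\nu\le\nu^{-1},
\end{equation}
then
$$
\int_{-1}^1\big|\{x\in B_1:|Dv(t,x)|>L\}\big|^n\,dt\le NL^{-nq_1}.
$$
\end{lemma}

\begin{lemma}\label{weighted}
Let $p<m\le q<q_*$, and let $w\in\bA_{m/p}$ have Muckenhoupt constant at most $K_0$. There is $\gamma=\gamma(d,p,K,m,q,K_0)\in(0,1)$ with the following property. If a weak solution in $Q_2$ satisfies \eqref{struct} with $F\in L_p(Q_2)$, and
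$$
\int_{Q_r}|Du|^mw\,dxdt<\infty\qquad\text{for all }r<2,
$$
then \eqref{goal} holds with $N=N(d,p,K,m,q,K_0,R_0,\rho)$.
\end{lemma}

\begin{proof}
The weight $w$ is doubling. It also satisfies a reverse H\"older inequality with exponent $n/(n-1)$, where $n>1$ and the constants depend only on $m/p$ and $K_0$. Fix $q_1\in(q,q_*)$. Let $L\ge1$, take $\nu$ from Lemma \ref{key2}, and put $\gamma=2^{-p}\nu^{-1}$.

The first inequality in \eqref{growth} holds with $2K$ in place of $K$, so the constructions of Section \ref{pf1} apply. By the homogeneity and continuity of $A$,
$$
K|A(Du)-A(Dv)|\le(2\nu)^{-1}|Dv|^{p-1}+N(d,p,K,\nu)|h_x|^{p-1}.
$$
Hence the first inequality in \eqref{structv} holds in $Q'$ for some $N_0=N_0(d,p,K,\nu)$. Since $\nu\rho_i\le R_0$, the flows rescaled about the points $z_i$ satisfy all the assumptions of Lemma \ref{key2}.

That lemma, H\"older's inequality in $t$, and the two properties of $w$ give
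$$
\mu(\hat C_i\cap\{|Dv|>L\lambda\})\le NL^{-q_1}\mu(\hat C_i)\le NL^{-q_1}\mu(C_i).
$$
The $C_i$ are disjoint and lie in $\{\cM U\ge\lambda^p\}$. Thus for $\lambda\ge\lambda_0$
$$
\mu(Q_{r_1}\cap\{|Dv|>L\lambda\})\le NL^{-q_1}\mu(\{\cM U\ge\lambda^p\}).
$$
We integrate this against $d\Phi(\lambda)$. By Muckenhoupt's theorem, $\cM$ is bounded on $L_{m/p}(\mu)$ and on $L_{q/p}(\mu)$. Using \eqref{modular} with $b=p$, we get
$$
\int_{Q_{r_1}}\Phi(|Dv|/L)\,d\mu\le\lambda_0^q\mu(Q_2)+NL^{-q_1}\int\Phi(U^{1/p})\,d\mu.
$$
Together with \eqref{UJ} this yields
$$
J(r_1)\le N_4L^{q-q_1}J(r_2)+NZ,
$$
where $N_4$ is independent of $L$, $\nu$, and $R_0$. Choosing $L$ so that $N_4L^{q-q_1}\le1/2$, we obtain \eqref{half}. Finally, $J(r)<\infty$ for $r<2$ by assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
We shall require $\gamma\le1/(2K)$. Then \eqref{growth} holds with $4K$ and $NF$ in place of $K$ and $F$. By Theorem \ref{th1}, $Du\in L_m(Q_r)$ for all $r<2$, where $m=\min(p+\theta(d,p,4K),q,s)$. Put
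$$
X(t)=\|Du(t)\|_{L_q(B_\rho)}1_{|t|<\rho^2},\qquad Y(t)=\|F(t)+E^\kappa\|_{L_q(B_2)}1_{|t|<4}.
$$
In view of \eqref{korn}, it suffices to prove that $\|X\|_{L_s}\le N\|Y\|_{L_s}$. We use the following fact from \cite{CR}: if $0<\beta<1$ and $0<Mg<\infty$ almost everywhere, then $(Mg)^\beta\in\bA_1$, with constant depending only on $\beta$.

\emph{Case $s=q$.} Apply Lemma \ref{weighted} with $w=1$.

\emph{Case $s>q$.} Let $b=s/(s-q)$ and $c=(1+b)/2$. Take a bounded $\psi\ge0$ with $\|\psi\|_{L_b}=1$, and let $w=(M(\psi^c))^{1/c}$. Then $w$ is bounded, $w\in\bA_1$, $w\ge\psi$, and $\|w\|_{L_b}\le N$. By Lemma \ref{weighted},
$$
\int X^q\psi\,dt\le N\int Y^qw\,dt\le N\|Y\|_{L_s}^q.
$$
It remains to take the supremum over $\psi$.

\emph{Case $s<q$.} Let $W=(M(Y^p))^{1/p}$. Then $\|W\|_{L_s}\le N\|Y\|_{L_s}$, and $W\ge Y\ge1/N$ almost everywhere on $(-4,4)$. Choose $s=m_0<\dots<m_l=q$ with steps less than $s-p$, and put $w_j=W^{s-m_j}$. For $j\ge1$,
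$$
w_j=\big[(M(Y^p))^{\beta_j}\big]^{1-m_{j-1}/p},\qquad\beta_j=\frac{m_j-s}{m_{j-1}-p}\in(0,1).
$$
Hence $w_j\in\bA_{m_{j-1}/p}$, with constant independent of $Y$. We claim that for all $r<2$
$$
\int_{Q_r}|Du|^{m_j}w_j\,dxdt\le N\int Y^{m_j}w_j\,dt\le N\|Y\|^s_{L_s}.
$$
For $j=0$ this follows from the first case. Since $w_j\le Nw_{j-1}$ on $(-4,4)$, the claim for $j-1$ allows us to apply Lemma \ref{weighted} with $m_{j-1},m_j,w_j$ in place of $m,q,w$. This gives the claim for $j$. By H\"older's inequality and the claim for $j=l$,
$$
\int X^s\,dt\le\Big(\int X^qW^{s-q}\,dt\Big)^{s/q}\Big(\int W^s\,dt\Big)^{1-s/q}\le N\|Y\|_{L_s}^s.
$$

Only finitely many restrictions were imposed on $\gamma$, and they depend only on $d,p,K,q,s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Rescale $u,S,F,a$ about the origin as in \eqref{scale}, with $\lambda=r^{-(d+2)/2}$. This preserves the norms over $\bR^{d+1}$ of $u$ in $L_{\infty,2}$ and of $Du$ and $F$ in $L_p$. Hence $E$ is bounded uniformly in $r$. We have $\lambda^{2-p}r^2=r^\beta$, where $\beta=p(d+2)/2-d>0$. In the original variables Theorem \ref{th2} reads
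$$
\|u_x\|_{L_{s,q}(Q^\lambda_r(0))}\le N\|F\|_{L_{s,q}(\bR^{d+1})}+NE^\kappa r^{\beta/s+d/q-(d+2)/2}.
$$
The last exponent is zero for $s=q=p$, and so it is negative in our case. Let $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The field $S-u\otimes u$ satisfies \eqref{struct}, respectively \eqref{growth} with $2K$, once $F$ is replaced with $N(F+|u|^{2/(p-1)})$. Suppose that $u_x\in L_{\bar s,\bar q}(Q_r)$ for all $r<2$, where $\bar s,\bar q\ge p$. With $\vartheta=d/(d+2)$, the Gagliardo--Nirenberg inequality on $B_r$ gives
$$
\|u(t)\|_{L_{\bar q/\vartheta}}\le N\|u(t)\|^\vartheta_{W^1_{\bar q}}\|u(t)\|^{1-\vartheta}_{L_2}.
$$
Hence $|u|^{2/(p-1)}\in L_{\beta\bar s,\beta\bar q}(Q_r)$, where $\beta=(p-1)/(2\vartheta)>1$. After a parabolic dilation, the relevant theorem improves $(\bar s,\bar q)$ to $(\min(\beta\bar s,s),\min(\beta\bar q,q))$. Starting from $(p,p)$, we reach $(s,q)$ in finitely many steps.
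\end{proof}

\section{Proof of Lemma \ref{key1}}\label{pk1}

We need the following classical fact (see \cite{Li}). Let a separable reflexive space $X$ be densely and continuously embedded in a Hilbert space $H$. If $y\in L_p(X)$ and $y'\in L_{p'}(X^*)$ on a bounded interval, then $y$ is continuous in $H$, $\sup|y|_H$ is controlled by these two norms, and
\begin{equation}\label{lions}
(|y|_H^2)'=2\langle y',y\rangle.
\end{equation}

Fix a nonzero, nonnegative $\chi\in C^\infty_0(B_1)$ and a basis $\{\ell_i\}$ of the rigid motions, that is, of the affine fields $\ell(x)$ with $D\ell=0$. A flow in $Q_R$, $R\ge1$, is called \emph{normalized} if $\int_{Q_1}\chi v\cdot\ell_i\,dxdt=0$ for all $i$. Any flow can be normalized by subtracting from $v$ a rigid motion independent of $t$. This does not change $Dv$.

\begin{lemma}\label{energy}
Let $(v,S,\pi)$ be a flow in $Q_R$, $R\ge1$, and put $\sigma=S-\pi I$. Let $\zeta\in C_0^\infty(B_R)$ and $\eta\in C_0^\infty(-R^2,R^2)$.

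(i) If the flow is normalized, then, with norms over $Q_R$,
$$
\|v\|_{L_p}+\|v_x\|_{L_p}\le N(d,p,R)\big(\|Dv\|_{L_p}+\|\sigma\|_{L_{p'}}\big).
$$

(ii) We have
\begin{equation}\label{id}
\int\eta\zeta^2S:Dv=\int\big(\tfrac12\eta'\zeta^2|v|^2-2\eta\zeta\,v\cdot\sigma\nabla\zeta\big).
\end{equation}

(iii) Let $(v_j,S_j,\pi_j)$ be flows in $Q_R$ such that $v_j,(v_j)_x$ converge weakly in $L_p$ to $v,v_x$, and $S_j,\pi_j$ converge weakly in $L_{p'}$ to $S,\pi$. Then
$$
\int\eta\zeta^2S_j:Dv_j\to\int\eta\zeta^2S:Dv.
$$
\end{lemma}

\begin{proof}
(i) The functions $c_i(t)=\int\chi v\cdot\ell_i\,dx$ have mean zero on $(-1,1)$, and $|c_i'(t)|\le N\|\sigma(t)\|_{L_1(B_1)}$. Hence $|c_i|\le N\|\sigma\|_{L_{p'}}$. Now use Korn's inequality in the form
$$
\|v(t)\|_{W^1_p(B_R)}\le N\|Dv(t)\|_{L_p(B_R)}+N\sum_i|c_i(t)|.
$$

(ii) Let $X$ be the closure of $C_0^\infty(B_R)$ in $W^1_p$. Since $p>2d/(d+2)$, it is compactly embedded in $L_{\max(p,2)}(B_R)$. We have $\zeta v\in L_p(X)$ and $(\zeta v)_t=\zeta\Div\sigma\in L_{p'}(X^*)$. Apply \eqref{lions} with $H=L_2(B_R)$, and note that $\sigma:v_x=S:Dv$.

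(iii) By the Aubin--Lions lemma, $\zeta v_j\to\zeta v$ strongly in $L_{p,\max(p,2)}$. This sequence is bounded in $L_{\infty,2}$, so it converges strongly in both $L_p(Q_R)$ and $L_2(Q_R)$. We can therefore pass to the limit on the right-hand side of \eqref{id}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key1}]
Suppose that, for some $\varepsilon$, the assertion fails for each $\nu=j\ge2$. Take normalized counterexamples $(v_j,S_j,\pi_j)$, with functions $G_j$. By \eqref{growth} and Lemma \ref{energy}(i), a subsequence converges weakly to a flow $(v,S,\pi)$. Since $Dv_j\to0$ in $L_1$, we have $Dv=0$. Choose $\eta\ge0$ and $\zeta$ with $\eta\zeta^2=1$ on $Q_1$. By Lemma \ref{energy}(iii),
$$
K^{-1}\int_{Q_1}|Dv_j|^p\le\int\eta\zeta^2(S_j:Dv_j+G_j^p)\to0,
$$
which is a contradiction.
\end{proof}

\section{The homogeneous system in the whole space}\label{entire}

Fix $M_0>0$. Let $\cE$ be the set of triples $(v,S,\pi)$ that are flows in every $Q_R$ and satisfy
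\begin{equation}\label{class}
S=A(Dv),\qquad(|Dv|^p+|\pi|^{p'})_{Q_R}\le M_0\quad\text{for all }R\ge1.
\end{equation}
All constants in this section are uniform over $\cE$. Put
$$
r_*=\frac{q_*}{p-1}=\frac d{d-2}\min(p',2).
$$
By \eqref{dim} and the lower bound on $p$, we have $r_*>\max(p',2)$.

\begin{theorem}\label{th3}
If $1\le s<\infty$, $1\le r<r_*$, and $R\ge1$, then on $\cE$
$$
\|S\|_{L_{s,r}(Q_R)}\le N(d,p,M_0,s,r,R).
$$
\end{theorem}

Call a pair $(s,r)$ \emph{admissible} if $\|S\|_{L_{s,r}(Q_1)}$ is bounded on $\cE$. The class $\cE$ is invariant under \eqref{scale} with center at the origin, $\lambda=1$, and any radius $R\ge1$. Hence for an admissible pair
\begin{equation}\label{dil}
\|S\|_{L_{s,r}(Q_R)}\le NR^{2/s+d/r},\qquad R\ge1.
\end{equation}
We first find one admissible pair of the form $(s,2)$, and then raise $s$.

\begin{lemma}\label{start}
The pair $(p',2)$ is admissible.
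\end{lemma}

\begin{proof}
For $p\le2$ this follows from \eqref{class}. Let $p>2$. Put $V=|Dv|^{(p-2)/2}Dv$ and $\tau_yg(t,x)=g(t,x+y)-g(t,x)$. We use the standard algebraic inequalities
$$
|\tau_yV|^2\le N\tau_yS:\tau_yDv,\qquad|\tau_yS|\le N(|Dv|+|\tau_yDv|)^{(p-2)/2}|\tau_yV|.
$$
Suppose that, for some $\alpha\in[0,1)$, we have on $\cE$
\begin{equation}\label{nik}
\|\tau_yV\|_{L_2(Q_1)}\le N|y|^\alpha,\qquad|y|\le1.
\end{equation}
This is true for $\alpha=0$. By dilation, the same bound holds in $Q_6$. H\"older's inequality then gives $\|\tau_yS\|_{L_{p'}(Q_6)}\le N|y|^\alpha$.

Take $\xi\in C_0^\infty(B_5)$ equal to one on $B_4$. Since $\Delta\pi=\Div\Div S$, the function $\pi-\cR(\xi S)$ is harmonic in $B_4$ for almost every $t$. Its gradient is therefore bounded in $L_{p'}((-4,4)\times B_3)$. As $\cR$ commutes with $\tau_y$, we get $\|\tau_y\pi\|_{L_{p'}(Q_2)}\le N|y|^\alpha$.

We may assume that $v$ is normalized, so that $\|\tau_yv\|_{L_p(Q_2)}\le N|y|$. Identity \eqref{id} for the flow $(\tau_yv,\tau_yS,\tau_y\pi)$ in $Q_2$ now gives
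$$
\|\tau_yV\|^2_{L_2(Q_1)}\le N|y|^2+N|y|^{1+\alpha}.
$$
Thus $\alpha$ in \eqref{nik} can be replaced with $(1+\alpha)/2$, and \eqref{nik} holds for all $\alpha<1$.

It follows that $V$ is bounded in $L_2((-1,1),W^\alpha_2(B_1))$ for all $\alpha<1$. Since $|S|^{p'}=|V|^2$, the Sobolev embedding shows that $(p',p'd/(d-2\alpha))$ is admissible. The second exponent exceeds $2$ for $\alpha$ close to one, because $r_*>2$.
\end{proof}

The next lemma is where the bounds on arbitrarily large cylinders are needed. They exclude the time-dependent solutions of Remark \ref{serrin}.

\begin{lemma}\label{pressure}
Let $(s,2)$ be admissible, where $p'\le s<\infty$. Then for each element of $\cE$ there are $b,c\in L_{p'}(-16,16)$ such that
$$
\|\pi-c(t)-b(t)\cdot x\|_{L_{s,2}(Q_4)}\le N.
$$
\end{lemma}

\begin{proof}
By dilation, it suffices to prove the corresponding assertion in $Q_1$. For $k\ge1$ put $\pi_k=\cR(S1_{B_{2^k}})$. For almost every $t$, the function $\pi-\pi_k$ is harmonic in $B_{2^k}$, and so
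$$
\sup_{B_1}|(\pi-\pi_k)_{xx}|\le N4^{-k}\big(|\pi(t)|^{p'}+|S(t)|^{p'}\big)^{1/p'}_{B_{2^k}}.
$$
By \eqref{class}, the norm of the right-hand side in $L_{p'}(-1,1)$ is at most $N4^{-k+k/p'}$, which tends to zero. The kernel bounds for $\cR$ give
$$
\sup_{B_1}|(\pi_{k+1}-\pi_k)_{xx}|\le N4^{-k}(|S(t)|)_{B_{2^{k+1}}}.
$$
Consequently, for almost every $t\in(-1,1)$,
$$
\sup_{B_1}|(\pi-\pi_1)_{xx}|\le N\sum_{k\ge1}4^{-k}(|S(t)|)_{B_{2^{k+1}}}.
$$
By \eqref{dil}, the norm of this sum in $L_s(-1,1)$ is at most $N\sum_k4^{-k+k/s}<\infty$.

Let $c(t)+b(t)\cdot x$ be the first-order Taylor polynomial of $\pi-\pi_1$ at $x=0$. Its coefficients are in $L_{p'}$ by harmonicity. It remains to note that $\|\pi_1\|_{L_{s,2}(Q_1)}\le N\|S\|_{L_{s,2}(Q_2)}\le N$.
\end{proof}

After a cutoff in $x$, our system will become a gradient flow with a force in $L_s$. We need the following estimate for such flows. The case $s=2$ is contained in \cite{Br}. We give a full proof and claim no novelty for the statement.

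\begin{lemma}\label{abstract}
Let $H$ be a Hilbert space. Let $\phi:H\to[0,\infty]$ be convex and lower semicontinuous, with $\partial\phi(y)$ containing at most one element for each $y$. Let $0<T\le32$, $y\in W^1_2((0,T),H)$, and $f\in L_2((0,T),H)$. Suppose that $g:=f-y'\in\partial\phi(y)$ almost everywhere.

(i) If $1<s\le2$, then $\|g\|_{L_s}^s\le N(s)\big(1+\phi(y(0))+\|f\|^s_{L_s}\big)$.

(ii) If $2<s<\infty$ and $g_0\in\partial\phi(y(0))$, then $\|g\|_{L_s}\le N(s)\big(|g_0|+\|f\|_{L_s}\big)$.
\end{lemma}

\begin{proof}
For $\lambda>0$ let $\phi_\lambda(y)=\min_z(\phi(z)+\lambda|y-z|)$. The minimum is attained by weak compactness. The function $\phi_\lambda$ is convex and $\lambda$-Lipschitz, and $0\le\phi_\lambda\le\phi$. In particular, $\partial\phi_\lambda(y)$ is never empty. We claim that, for $g\in\partial\phi(y)$ and $h\in\partial\phi_\lambda(y)$,
\begin{equation}\label{sub}
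h=g\ \text{ if }|g|\le\lambda,\qquad|h|=\lambda\ \text{ and }\ (g,h)\ge\lambda^2\ \text{ if }|g|>\lambda.
\end{equation}
Indeed, $|h|\le\lambda$. If $z$ is a minimizer, then for all $z',e\in H$
$$
\phi(z')+\lambda|e|\ge\phi_\lambda(z'+e)\ge\phi(z)+\lambda|y-z|+(h,z'+e-y).
$$
The choice $e=y-z$ shows that $h\in\partial\phi(z)$. If $z=y$, it follows that $h=g$. If $z\ne y$, the choice $z'=z$, $e=0$ gives $h=\lambda(y-z)/|y-z|$. The monotonicity of $\partial\phi$ then gives $(g,h)\ge\lambda^2$, which forces $g=h$ when $|g|\le\lambda$. This proves \eqref{sub}.

The function $\phi_\lambda(y(t))$ is absolutely continuous. For almost every $t$, its derivative equals $(h,y'(t))$ for any $h\in\partial\phi_\lambda(y(t))$. By \cite[Lemme 3.3]{Br}, $\phi(y(t))$ is also absolutely continuous on $[0,T]$, with derivative $(g,y')$.

(i) Integrating the derivative of $\phi_\lambda(y)$ and using \eqref{sub}, we get
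$$
\int_0^T\min(|g|,\lambda)^2\,dt\le\phi(y(0))+\int_0^T|f|\min(|g|,\lambda)\,dt.
$$
If $s=2$, let $\lambda\to\infty$. If $s<2$, multiply by $\lambda^{s-3}$ and integrate over $(1,\infty)$. In either case
$$
\int_0^T|g|^s\,dt\le T+\phi(y(0))+N\int_0^T|f||g|^{s-1}\,dt,
$$
and Young's inequality gives (i).

(ii) For $\lambda>|g_0|$ we have $\phi_\lambda(y(0))=\phi(y(0))$. Integrating the derivative of $(\phi-\phi_\lambda)(y)\ge0$ and using \eqref{sub}, we get
$$
\int_{\{|g|>\lambda\}}|g|(|g|-\lambda)\,dt\le2\int_{\{|g|>\lambda\}}|g||f|\,dt.
$$
Multiply by $(\lambda-|g_0|)^{s-3}$ and integrate over $(|g_0|,|g_0|+k)$. With $\psi=\min((|g|-|g_0|)_+,k)$ and $\omega=|g_0|+2(s-1)|f|$, this gives
$$
\int_0^T|g|^2\psi^{s-2}\,dt\le\int_0^T|g|\,\omega\,\psi^{s-2}\,dt.
$$
The left-hand side is finite. By the Cauchy--Schwarz inequality,
$$
\int_0^T\psi^s\,dt\le\int_0^T|g|^2\psi^{s-2}\,dt\le\int_0^T\omega^2\psi^{s-2}\,dt.
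$$
H\"older's inequality yields $\|\psi\|_{L_s}\le\|\omega\|_{L_s}$. Let $k\to\infty$.
\end{proof}

We also use the stationary theorem of Diening and Kaplick\'y \cite{DK}, in the following case. Let $p'\le r<p'd/(d-2)$, let $y\in W^1_p(B_2)$ be divergence free, and let $\Gamma\in L_r(B_2)$ be symmetric. If $\int(A(Dy)-\Gamma):De\,dx=0$ for all divergence-free $e\in C_0^\infty(B_2)$, then
\begin{equation}\label{stat}
\|A(Dy)\|_{L_r(B_1)}\le N(d,p,r)\big(\|\Gamma\|_{L_r(B_2)}+\|A(Dy)\|_{L_{p'}(B_2)}\big).
\end{equation}

\begin{lemma}\label{step}
Let $(s,2)$ be admissible, where $p'\le s<\infty$. Then $(sp',p')$ is admissible, and so is $(s,r)$ for every $r<r_*$.
\end{lemma}

\begin{proof}
Take $b,c$ from Lemma \ref{pressure}. Replace $v$ with $v+\int_0^tb\,d\tau$ and $\pi$ with $\pi-c-b\cdot x$. We get a flow in $Q_4$ with the same $Dv$ and $S$, for which $\sigma=S-\pi I$ satisfies $\|\sigma\|_{L_{s,2}(Q_4)}\le N$.

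\emph{Step 1: a gradient flow.} Take a smooth $\zeta:\bR^d\to[0,1]$ that equals one in $B_2$, is positive in $B_3$, and vanishes outside $B_3$. Let $H$ and $X$ be the completions of the space of divergence-free fields $e\in W^1_p(B_3)$ in the norms
$$
|e|_H=\|\zeta e\|_{L_2},\qquad\|e\|_X=|e|_H+\|\zeta^{2/p}De\|_{L_p}.
$$
Since $\zeta>0$ in $B_3$, both are spaces of functions on $B_3$. The space $X$ is separable, reflexive, and densely embedded in $H$. For $y,e\in X$ put
$$
\phi(y)=\frac1p\int\zeta^2|Dy|^p\,dx,\qquad\langle\cA y,e\rangle=\int\zeta^2A(Dy):De\,dx,
$$
and let $\phi=\infty$ on $H\setminus X$. Then $\phi$ is convex, and it is lower semicontinuous on $H$ by the reflexivity of $X$. The monotone operator $\cA:X\to X^*$ is its derivative on $X$. Thus $g\in\partial\phi(y)$ if and only if $y\in X$ and $\cA y=g\in H$. In particular, such a $g$ is unique.

Testing the equation with $\zeta^2e$, where $e\in W^1_p(B_3)$ is divergence free, we find that on $(-16,16)$
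\begin{equation}\label{gf}
v'+\cA v=f,\qquad\text{where}\quad(f,e)_H=-2\int\zeta e\cdot\sigma\nabla\zeta\,dx.
\end{equation}
Here $v\in L_p(X)$ and $\|f\|_{L_s(H)}\le N$. Since $s\ge p'$, we have $v'\in L_{p'}(X^*)$, and $v$ is continuous in $H$.

\emph{Step 2: the time derivative.} By \eqref{class}, there is $t_0\in(-16,-9)$ with $\phi(v(t_0))\le N$. Let $f_j=f1_{|f|_H\le j}$. By \cite[Th\'eor\`eme 3.6]{Br}, the problem
$$
f_j-v_j'\in\partial\phi(v_j),\qquad v_j(t_0)=v(t_0)
$$
has a solution in $W^1_2((t_0,16),H)$ with bounded $\phi(v_j)$. Hence \eqref{lions} applies to $v-v_j$, and by monotonicity
$$
\sup|v-v_j|_H\le\|f-f_j\|_{L_1(H)}\to0.
$$
Lemma \ref{abstract}(i) bounds the norms of $v_j'$ in $L_{\min(s,2)}((t_0,16),H)$ by $N$. The same bound therefore holds for $v'$. By \eqref{gf}, $g:=f-v'\in\partial\phi(v)$ almost everywhere.

If $s>2$, choose $t_1\in(-9,-4)$ with $g(t_1)\in\partial\phi(v(t_1))$ and $|g(t_1)|_H\le N$, and apply Lemma \ref{abstract}(ii) to $v$ on $(t_1,16)$. In all cases,
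\begin{equation}\label{vt}
\int_{-4}^4(|g|_H^s+|v'|_H^s)\,dt\le N,\qquad\sup_{|t|\le4}|v(t)-v(t_0)|_H\le N.
\end{equation}

\emph{Step 3: time slices.} By convexity, for almost every $t\in(-4,4)$,
\begin{equation}\label{slice}
\begin{split}
p^{-1}\|S(t)\|^{p'}_{L_{p'}(B_2)}&\le\phi(v(t))\le\phi(v(t_0))+(g(t),v(t)-v(t_0))_H\\
&\le N(1+|g(t)|_H).
\end{split}
\end{equation}
Together with \eqref{vt}, this shows that $(sp',p')$ is admissible.

Now let $p'\le r<r_*$. Let $z$ be the Newtonian potential satisfying $\Delta z=v'(t)1_{B_2}$, and put $\Gamma=2Dz-(\Div z)I$. Then $\Gamma$ is symmetric and $\Div\Gamma=v'(t)$ in $B_2$. Since $r<2d/(d-2)$,
$$
\|\Gamma\|_{L_r(B_2)}\le N\|\Gamma\|_{W^1_2(B_2)}\le N|v'(t)|_H.
$$
For divergence-free $e\in C_0^\infty(B_2)$ we have $(f,e)_H=0$. Thus \eqref{gf} shows that \eqref{stat} applies to $y=v(t)$. With \eqref{slice} it gives
$$
\|S(t)\|_{L_r(B_1)}\le N(1+|v'(t)|_H+|g(t)|_H).
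$$
By \eqref{vt}, the pair $(s,r)$ is admissible. Smaller values of $r$ follow by H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
We claim that there is $\beta>1$, independent of $s\ge p'$, such that $(\beta s,2)$ is admissible whenever $(s,2)$ is. If $p\le2$, Lemma \ref{step} allows us to take $\beta=p'$. If $p>2$, fix $r_0\in(2,r_*)$ and define $\vartheta\in(0,1)$ and $\beta$ by
$$
\frac12=\frac\vartheta{r_0}+\frac{1-\vartheta}{p'},\qquad\frac1\beta=\vartheta+\frac{1-\vartheta}{p'}<1.
$$
The claim then follows from H\"older's inequality between the admissible pairs $(s,r_0)$ and $(sp',p')$.

Starting from Lemma \ref{start}, we see that $(s,2)$ is admissible for all finite $s$. One more application of Lemma \ref{step}, together with \eqref{dil}, completes the proof.
\end{proof}

\section{Proof of Lemma \ref{key2}}\label{pk2}

Put $M_0=K^{p'+2+d/2}$ and $r=q_1/(p-1)<r_*$. By Chebyshev's inequality and Theorem \ref{th3} with $s=nr$ and $R=\sqrt K$, there is $N_*=N_*(d,p,K,q_1,n)>0$ such that on $\cE$, for all $L\ge1$,
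\begin{equation}\label{limit}
\int_{-K}^K\big|\{x\in B_1:|Dv(\tau,x)|\ge L\}\big|^n\,d\tau\le N_*L^{-nq_1}.
\end{equation}
We shall prove the lemma with $N=2KN_*$. Suppose that, for some $L$, it fails for each $\nu=j\ge2$. Let $(v_j,S_j,\pi_j)$, $a_j$, $G_j$ be the corresponding counterexamples.

We first remove the dependence of the coefficients on $t$. Set
$$
\bar a_j(t)=(a_j(t,\cdot))_{B_1},\qquad b_j=a_j/\bar a_j,\qquad\tau=\int_0^t\bar a_j(t')\,dt'.
$$
The change of time $t\mapsto\tau$ and its inverse are $K$-Lipschitz. In the variables $(\tau,x)$, the triple $(v_j,S_j/\bar a_j,\pi_j/\bar a_j)$ is a flow in $Q_{j/\sqrt K}$. For $j\ge\sqrt K$ we normalize it and denote it again by $(v_j,S_j,\pi_j)$. By \eqref{norm},
$$
(|Dv_j|^p+|\pi_j|^{p'})_{Q_R}\le M_0,\qquad1\le R\le j/\sqrt K.
$$
We have $K^{-2}\le b_j\le K^2$. Also, for almost every $t$ and $1\le R\le j$,
$$
(|a_j(t,\cdot)-\bar a_j(t)|)_{B_R}\le(1+R^d)/j.
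$$
Together with \eqref{norm} and \eqref{structv}, this shows that for each $R$
\begin{equation}\label{conv}
b_j\to1\ \text{ in }L_1(Q_R),\qquad S_j-b_jA(Dv_j)\to0\ \text{ in }L_{p'}(Q_R).
\end{equation}

By Lemma \ref{energy}(i) and a diagonal argument, a subsequence converges weakly in each $Q_R$ to a flow $(v,S,\pi)$. The limit satisfies the inequality in \eqref{class}. To identify $S$, put
$$
e_j=(A(Dv_j)-A(Dv)):(Dv_j-Dv)\ge0.
$$
For any cutoffs $\eta\ge0$ and $\zeta$ as in Lemma \ref{energy}, \eqref{conv} gives
$$
\int\eta\zeta^2b_je_j=\int\eta\zeta^2S_j:(Dv_j-Dv)-\int\eta\zeta^2b_jA(Dv):(Dv_j-Dv)+o(1).
$$
The first term on the right tends to zero by Lemma \ref{energy}(iii). The second tends to zero because $b_jA(Dv)\to A(Dv)$ strongly in $L_{p'}(Q_R)$.

Along a further subsequence, therefore, $e_j\to0$ and $b_j\to1$ almost everywhere. The strict monotonicity of $A$ implies that $Dv_j\to Dv$ almost everywhere. By \eqref{conv}, $S=A(Dv)$. Thus $(v,S,\pi)\in\cE$, and \eqref{limit} holds. By Fatou's lemma for bounded functions,
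$$
\limsup_{j\to\infty}\int_{-K}^K\big|\{x\in B_1:|Dv_j(\tau,x)|>L\}\big|^n\,d\tau\le N_*L^{-nq_1}.
$$
The integral in Lemma \ref{key2}, taken over $|t|<1$ in the original time, is at most $K$ times the integral on the left. For large $j$ it is therefore less than $2KN_*L^{-nq_1}$, contrary to the choice of the counterexamples.\qed

\end{document}
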